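# Sharp convergence rates for the nonlocal one-phase Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Zhou proved that the time-integrated temperature of the rescaled nonlocal Stefan problem converges almost everywhere to the classical one if $\hat k(\xi)=1-|\xi|^2+o(|\xi|^2)$. Under the same hypotheses we prove convergence uniformly in space and time, and determine the exact order of the worst-case error for every kernel. We show that their condition is necessary. We also prove uniform convergence of the temperature itself, and rates for the enthalpy and the liquid region.

## 1. Setting and results

Throughout, the kernel satisfies
$$k\in C(\mathbb R^n)\cap L^\infty,\qquad k\ge0,\qquad k(0)>0,\qquad \textstyle\int k=1. \tag{K}$$
Let $Z$ be a random vector with density $k$. Put $k_\epsilon=\epsilon^{-n}k(\cdot/\epsilon)$ and $L_\epsilon\phi=\epsilon^{-2}(k_\epsilon*\phi-\phi)$.

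Fix a smooth bounded domain $\Omega_0$ and $\ell>0$. As in [CLZ], a *datum* is a bounded Borel function $\gamma_0$ with $\gamma_0=-\ell$ outside $\bar\Omega_0$, $\gamma_0\ge0$ on $\bar\Omega_0$, and $\int_{\Omega_0}\gamma_0>0$. Write $M=\sup|\gamma_0|$ and $Q_T=\{(t,x):0\le t\le T,\ x\in\mathbb R^n\}$.

The nonlocal problem is
$$\partial_t\gamma_\epsilon=L_\epsilon\theta_\epsilon,\qquad \theta_\epsilon=\gamma_\epsilon^+,\qquad \gamma_\epsilon(0)=\gamma_0,\qquad v_\epsilon(t)=\int_0^t\theta_\epsilon(s)\,ds. \tag{1}$$
The classical problem, in variational form, is
$$v\ge0,\qquad f:=v_t-\Delta v\ge\gamma_0,\qquad (f-\gamma_0)v=0,\qquad v(0)=0. \tag{2}$$
Its temperature is $\theta=v_t$ and its enthalpy is $\gamma=\gamma_0+\Delta v$. A dilation of $x$ has normalised the diffusivity to $1$. The condition of [CLZ] is then
$$\hat k(\xi)=1-|\xi|^2+o(|\xi|^2)\quad(\xi\to0). \tag{H}$$
It is equivalent to $\mathbb EZ=0$ and $\mathbb EZZ^{\mathsf T}=2I$ [CLZ, Proposition 1.2].

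### Previous results

- Brändle, Chasseigne and Quirós [BCQ] proved convergence for radial, compactly supported kernels.
- The compactness theory of del Teso, Endal and Jakobsen [dTEJ] gives convergence of the enthalpy in $C([0,T];L^1_{\rm loc})$ for even kernels.
- Chen, Li and Zhou [CLZ, Theorem 1.3] removed symmetry. Under (H), they proved $v_\epsilon\to v$ a.e. in $Q_T$ for finite $T$. They support the optimality of (H) by a formal computation.

None of these gives a rate, and I know of no published rate for (1). For a related one-dimensional problem, the binomial approximation of the American put, Lamberton [L] obtained an error corresponding to $\epsilon^2$ times a power of $|\log\epsilon|$.

### New results

Define
$$E_T=\sup_{Q_T}|v_\epsilon-v|,\qquad \omega(\epsilon)=\epsilon^{-2}\sup_{|\xi|\le\epsilon}\big|\hat k(\xi)-1+|\xi|^2\big|,$$
$$\rho(\epsilon)=\big\|(1-L_\epsilon)^{-1}-(1-\Delta)^{-1}\big\|_{L^\infty\to L^\infty}.$$
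Condition (H) says exactly that $\omega(\epsilon)\to0$. The estimates below hold for all small $\epsilon$, with positive constants independent of $\epsilon$.

**Theorem 1 (exact order).** Assume (H) and let $0<T\le\infty$. For every datum,
$$c\,\omega(\epsilon)\le E_T\le C\rho(\epsilon).$$
In the upper bound, $C$ and the range of $\epsilon$ depend only on $k,\Omega_0,\ell,M$. This bound is attained for every kernel:
$$\sup_{\text{data }\gamma_0\le1}E_T\asymp\rho(\epsilon).$$

**Proposition 2 (the size of $\rho$).** Assume (H).

1. Always $\omega/4\le\rho\le C\omega\log(1/\omega)$. In particular $\rho\to0$.
2. If $k$ is radial, or $n=1$, or $\omega\asymp\epsilon^\alpha$ with $0<\alpha<2$, then $\rho\asymp\omega$. For even $k$, $\omega\asymp\int|x|^2\min(1,\epsilon^2|x|^2)k\,dx$.
3. If $\mathbb E|Z|^{2+\alpha}<\infty$ with $0<\alpha\le1$, then $\rho\le C\epsilon^\alpha$.
4. If $\mathbb E|Z|^5<\infty$ and $p_j(\xi)=\mathbb E(Z\cdot\xi)^j$, the order of $\rho$ is as follows.

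| Moments | Order of $\rho$ |
|---|---|
| $p_3\not\equiv0$ | $\epsilon$ |
| $p_3\equiv0$, $p_4$ not radial | $\epsilon^2\log(1/\epsilon)$ |
| $p_3\equiv0$, $p_4$ radial | $\epsilon^2$ |

Thus for the kernels of [BCQ] the error is of order exactly $\epsilon^2$ for every datum, uniformly in time, whatever singularities the free boundary develops.

**Theorem 3 (necessity).** Assume only (K). If $v_{\epsilon_j}\to v$ a.e. in $Q_T$ for one datum, one $T>0$ and one sequence $\epsilon_j\to0$, then (H) holds.

**Theorem 4 (liquid region, temperature, enthalpy).** Assume (H), and fix a datum and $0<t_0<T<\infty$.

1. The sets $\Omega_\epsilon(t)=\{\gamma_\epsilon(t)\ge0\}$ and $\Omega(t)=\{v(t)>0\}$ satisfy $\sup_{t>0}d_H(\Omega_\epsilon(t),\Omega(t))\le C\sqrt\rho$, where $d_H$ is the Hausdorff distance.
2. $\theta_\epsilon\to\theta$ uniformly on $[t_0,T]\times\mathbb R^n$.
3. $\sup_{t\ge t_0}\|\gamma_\epsilon(t)-\gamma(t)\|_{L^1}\le C\sqrt\rho$. If $\rho\asymp\epsilon^2$, then $\|\gamma_\epsilon(t)-\gamma(t)\|_{L^1}\asymp\epsilon$ for each $t>0$.
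4. If $\mathbb E|Z|^3<\infty$ and $\gamma_0+\ell\in BV(\mathbb R^n)$, then $\|\gamma_\epsilon-\gamma\|_{L^1(Q_T)}\le C\epsilon\log^2(1/\epsilon)$. If also $p_3\not\equiv0$, this norm is at least $c\epsilon$.

For an individual datum and a kernel not covered by Proposition 2(2), the two bounds of Theorem 1 may differ by one logarithm. I do not claim that Theorem 4(1) is optimal.

The proof reduces the problem to a linear one, following the idea of Baiocchi [B] and Nitsche [N] for finite elements. This reduction alone loses a logarithm. The loss is removed by a fourth-order estimate for the classical Stefan problem, Lemma 8.

## 2. Preliminaries

Let $\Gamma_s$ be the heat kernel and $P_s$ the probability measure representing $e^{sL_\epsilon}$. Put
$$\mu_s=P_s-\Gamma_s,\qquad \Lambda=L_\epsilon-\Delta,\qquad z=v_\epsilon-v.$$
The norm $\|\cdot\|_1$ also denotes total variation, so $\rho=\|\int_0^\infty e^{-s}\mu_s\,ds\|_1$.

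**Maximum principle (MP).** Let $y$ be bounded and Borel on $Q_T$, Lipschitz in $t$, with $y(0)\le0$. Suppose that, for each $x$, $y_t\le L_\epsilon y$ at a.e. time at which $y>0$. Then $y\le0$. Indeed, $y^+(t,x)\le\epsilon^{-2}\int_0^t\sup_{Q_s}y^+\,ds$, and Gronwall's lemma applies.

**The nonlocal solution.** Problem (1) is a Lipschitz ODE in the space of bounded Borel functions, and $-\ell\le\gamma_\epsilon\le M$ [CLZ, Theorem 1.1]. By the equation, $\gamma_\epsilon(\cdot,x)$ is nondecreasing while it is nonpositive, and stays positive once it is positive. Hence $\{v_\epsilon>0\}=\{\gamma_\epsilon>0\}$ for $t>0$. Integrating (1) gives
$$\gamma_\epsilon=\gamma_0+L_\epsilon v_\epsilon,\qquad f_\epsilon:=(\partial_t-L_\epsilon)v_\epsilon=\gamma_0+\gamma_\epsilon^-. \tag{3}$$
The function $f_\epsilon$ is nonincreasing in $t$, so $(\partial_t-L_\epsilon)\theta_\epsilon\le0$ and
$$\theta_\epsilon(t)\le P_s*\theta_\epsilon(t-s)\qquad(0\le s\le t). \tag{4}$$

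**The classical solution.** We use two standard facts. Problem (2) has a unique solution lying in $W^{2,1}_p(Q_T)$ for all $1<p<\infty$ and finite $T$ [F, Chapter 1]. Its temperature $\theta$ is continuous for $t>0$ [CF, CE].

In $\Omega_0$ we have $v_t-\Delta v\ge\gamma_0\ge0$, so $v>0$ there for $t>0$. At a zero of $v(t)$ on $\partial\Omega_0$, Hopf's lemma would give $\nabla v\neq0$, which is impossible for a nonnegative $C^1$ function. Thus $v>0$ on $(0,\infty)\times\bar\Omega_0$.

Since $v_t$ and $D^2v$ vanish a.e. on $\{v=0\}$, we may take $f=\gamma_0+\ell\mathbf 1_{\{v=0\}}$. For $t>0$, therefore,
$$f,f_\epsilon\ge\gamma_0,\qquad f=\gamma_0\text{ on }\{v>0\},\qquad f_\epsilon=\gamma_0\text{ on }\{v_\epsilon>0\}\text{ and on }\bar\Omega_0. \tag{5}$$
Also $|f|,|f_\epsilon|\le M$, and
$$(\partial_t-L_\epsilon)z=f_\epsilon-f+\Lambda v. \tag{6}$$

Finally, *$v$ is bounded and supported in a fixed ball $\bar B_R$ for all time*. To see this, take $B_{R_0}\supset\bar\Omega_0$ and $\ell R^n=(M+\ell)R_0^n$. The radial solution of $-\Delta V=(M+\ell)\mathbf 1_{B_{R_0}}-\ell\mathbf 1_{B_R}$ that vanishes outside $B_R$ satisfies $V\ge0$ and $-\Delta V\ge\gamma_0$. Testing with $(v-V)^+$ gives $v\le V$.

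From now on (H) is assumed, except in the proof of Theorem 3.

## 3. Linear estimates

Constants in this section depend only on $k$. Through the proof of Lemma 5, $\epsilon>0$ is arbitrary. Put $Y=\epsilon Z$ and
$$a_\epsilon=\epsilon^{-2}\mathbb E\min(|Y|^2,|Y|^4),\qquad q_\epsilon(\xi)=\tfrac16\epsilon^{-2}\mathbb E\big[(Y\cdot\xi)^3;|Y|\le1\big].$$
Such truncated moments are classical in the central limit theorem [H]. Let $|q_\epsilon|$ be the largest modulus of a coefficient of $q_\epsilon$.

By (H), $\|L_\epsilon\phi\|_p\le C\|D^2\phi\|_p$ for $1\le p\le\infty$, and
$$\Lambda\phi=\epsilon^{-2}\mathbb E\big[\phi(\cdot-Y)-\phi+Y\cdot\nabla\phi-\tfrac12(Y\cdot\nabla)^2\phi\big].$$
Taylor's formula, applied separately for $|Y|\le1$ and $|Y|>1$, gives
$$\|\Lambda\phi+q_\epsilon(\nabla)\phi\|_p\le Ca_\epsilon\big(\|D^2\phi\|_p+\|D^4\phi\|_p\big). \tag{7}$$

Let $\lambda_\epsilon$ be the symbol of $\Lambda$, so that $\omega=\sup_{|\xi|\le1}|\lambda_\epsilon|\le2$. Since $\cos s-1+s^2/2\asymp\min(s^2,s^4)$,
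$$\operatorname{Re}\lambda_\epsilon\ge0,\qquad \int_{|\xi|<r}\operatorname{Re}\lambda_\epsilon\,d\xi\ge c_ra_\epsilon\quad(r>0). \tag{8}$$
Combining (8) with (7) for $\phi=e^{ix\cdot\xi}$ gives the first assertion below, and (7) then gives the second:
$$\omega\asymp a_\epsilon+|q_\epsilon|\ge c\min(1,\epsilon^2),\qquad \|\Lambda\phi\|_p\le C\omega\sum_{j=2}^4\|D^j\phi\|_p. \tag{9}$$
The same estimates hold for adjoints, with $-q_\epsilon$ in place of $q_\epsilon$. By (9), $|\lambda_\epsilon(\xi)|\le C\omega(|\xi|^2+|\xi|^4)$, and hence
$$\omega(\epsilon/\sqrt s)\le C\omega(\epsilon)(1+1/s). \tag{10}$$

By (K), $k\ge\kappa\eta$ for some $\kappa>0$ and some probability density $\eta$ that is the square of a $C_c^\infty$ function. Stam's inequality [S] for the Fisher information $I(\eta)=\int|\nabla\eta|^2/\eta$ gives $I(\eta^{*m})\le I(\eta)/m$. Thus $\|\nabla\eta^{*m}\|_1\le Cm^{-1/2}$. Distributing derivatives among the factors gives $\|D^j\eta^{*m}\|_1\le C_j(m+1)^{-j/2}$ for $m\ge1$.

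The compound Poisson law $P_s$ contains a Poisson number of jumps drawn from $\eta_\epsilon$, with mean $\kappa s/\epsilon^2$. Separating the event that there are none, we get
$$P_s=S_s+S_s',\qquad \|D^jS_s\|_1\le C_js^{-j/2},\qquad \|S'_s\|_1=e^{-\kappa s/\epsilon^2}. \tag{11}$$

**Lemma 5.** With $\omega=\omega(\epsilon)$,
$$\|\mu_s\|_1\le C\omega(\epsilon/\sqrt s)\le C\min\{1,\omega(1+1/s)\}, \tag{12}$$
$$\int_0^\infty e^{-s}\|\mu_s-s\Lambda\Gamma_{s+\omega}\|_1\,ds\le C\omega. \tag{13}$$

*Proof.* Duhamel's formula reads $\mu_t*\phi=\int_0^tP_s*\Gamma_{t-s}*\Lambda\phi\,ds$. In particular $\|\mu_t*\phi\|_1\le t\|\Lambda\phi\|_1$. Together with the identity $a^3-b^3=3b^2(a-b)+(a-b)^2(a+2b)$, it gives
$$\mu_1-\Lambda\Gamma_1=3\int_0^{1/3}\mu_s*\Lambda\Gamma_{1-s}\,ds+\mu_{1/3}*\mu_{1/3}*(P_{1/3}+2\Gamma_{1/3}).$$
By (11) and two applications of (9), the right side has norm at most $C\omega^2+4e^{-\kappa/(3\epsilon^2)}\le C\omega^2$. Also $\|\Lambda\Gamma_1\|_1\le C\omega$. Parabolic scaling and (10) now give (12), and
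$$\|\mu_s-s\Lambda\Gamma_s\|_1\le C\omega(\epsilon/\sqrt s)^2\le C\omega^2(1+s^{-2}).$$

By (9), $\|\Lambda\partial_s\Gamma_s\|_1\le C\omega(s^{-2}+s^{-3})$. So for $s\ge\omega$ the norm in (13) is at most $C\omega^2(1+s^{-2})$. For $s\le\omega$ it is at most $2+Cs\omega\cdot\omega^{-2}\le C$. Integration gives (13). ∎

Set
$$\Phi=(1-\Delta)^{-2}\Gamma_\omega=\int_0^\infty se^{-s}\Gamma_{s+\omega}\,ds.$$
By (13),
$$\rho=\|\Lambda\Phi\|_1+O(\omega). \tag{14}$$
The integral formula gives $\|D^j\Phi\|_1\le C$ for $j\le3$, and $\|D^5\Phi\|_1\le C\omega^{-1/2}$. Also $\|\Delta^2\Phi\|_1\le4$, because $\Delta(1-\Delta)^{-1}$ has norm at most $2$ on $L^1$.

**Proof of Proposition 2.**

(1) The resolvent difference has symbol $\lambda_\epsilon/[(1+|\xi|^2-\lambda_\epsilon)(1+|\xi|^2)]$. Since $|1-\hat k(\xi)|\le|\xi|^2$, the denominator has modulus at most $4$ for $|\xi|\le1$. This gives the lower bound. Integrating (12) gives the upper bound.

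(2), (3) If $\omega\le C\epsilon^\alpha$ with $\alpha<2$, the first inequality in (12) gives $\rho\le C\epsilon^\alpha$. By (9), $\omega\le C\,\mathbb E[|Z|^2\min(1,\epsilon|Z|)]$, so (3) follows. For even kernels, $q_\epsilon=0$ and $\omega\asymp a_\epsilon$. For $n=1$, (9) and (14) give $\rho\le C\omega$, since $D^4=\Delta^2$.

For radial kernels, let $\mathcal M_r$ denote the mean over spheres of radius $r$. Then
$$\mathcal M_r\phi-\phi=\int_0^r\tau^{1-n}\int_0^\tau\sigma^{n-1}\mathcal M_\sigma\Delta\phi\,d\sigma\,d\tau.$$
Using this once or twice gives $\|\mathcal M_r\Phi-\Phi-\frac{r^2}{2n}\Delta\Phi\|_1\le C\min(r^2,r^4)$. Averaging over $r=|Y|$ yields $\|\Lambda\Phi\|_1\le Ca_\epsilon$, so $\rho\le C\omega$.

(4) A finite third moment gives $a_\epsilon=o(\epsilon)$ and $q_\epsilon/\epsilon\to p_3/6$. This settles the first case. If $p_3\equiv0$, then $\omega\asymp\epsilon^2$, and Taylor's formula with (14) gives
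$$\rho=\frac{\epsilon^2}{24}\|p_4(\nabla)\Phi\|_1+O(\epsilon^2).$$
If $p_4$ is radial, then $p_4(\nabla)$ is a multiple of $\Delta^2$, and $\rho\asymp\epsilon^2$.

Otherwise let $W(x)=\int_0^\infty s\,p_4(\nabla)\Gamma_s(x)\,ds$ for $x\ne0$. This function is homogeneous of degree $-n$. Away from $0$ it agrees with the inverse Fourier transform of $p_4(\xi)/|\xi|^4$, which is not a polynomial. So $W\not\equiv0$.

Substitute $s+\omega=|x|^2\tau$ in the formula for $\Phi$. Dominated convergence shows that $|x|^n|p_4(\nabla)\Phi(x)-W(x)|\to0$ as $|x|+\omega/|x|^2\to0$, uniformly in the direction of $x$. Integrating over $N\sqrt\omega<|x|<1/N$, with $N$ large, gives $\|p_4(\nabla)\Phi\|_1\ge c\log(1/\omega)$. Part (1) gives the matching upper bound. ∎

## 4. The upper bound

Define
$$Gg(t)=\int_0^te^{-s}\Gamma_s*g(t-s)\,ds,$$
and define $G_\epsilon$ in the same way with $P_s$. Then $v=G(f+v)$. Put
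$$d=(G_\epsilon-G)(f+v),\qquad \delta=\sup_{Q_\infty}|d|.$$

**Lemma 6.** Let $T<\infty$. Suppose $b\ge0$ is smooth and bounded with bounded derivatives on $Q_T$, and $(\partial_t-L_\epsilon)b\ge1$ on $\{v>0\}\cup\{v_\epsilon>0\}$. Then $E_T\le(2+\sup b)\delta$.

*Proof.* The function $w=v+d=G_\epsilon(f+v)$ satisfies $(\partial_t-L_\epsilon)w=f-d$ and $w(0)=0$.

Let $y=v_\epsilon-w-\delta(1+b)$. Where $y>0$ we have $v_\epsilon>0$, so (5) gives
$$(\partial_t-L_\epsilon)y\le\gamma_0-f+d-\delta\le0.$$
Next let $y=w-v_\epsilon-\delta(1+b)$. Where $y>0$ we have $v>0$, so
$$(\partial_t-L_\epsilon)y\le\gamma_0-f_\epsilon-d-\delta\le0.$$
By (MP), $|v_\epsilon-w|\le\delta(1+b)$. ∎

By (12), $\delta\to0$. Taking $b=t$ shows that $v_\epsilon\to v$ uniformly on $Q_T$ for finite $T$. Passing to the limit in (1) and (3), we obtain
$$0\le\theta\le M,\qquad \theta_t\le\Delta\theta,\qquad |\Delta v(t)|\le2M\ \text{ for every }t. \tag{15}$$
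Harnack's inequality and the interior gradient estimate for Poisson's equation then give
$$v(t,y)\le C\big(v(t,x)+M|x-y|^2\big),\qquad |\nabla v|^2\le CMv. \tag{16}$$

The next lemma is a scale-invariant form of the semiconvexity in time used in [FRS]. We prove it because our data are only bounded.

**Lemma 7.** $\theta_t\ge-C_nM/t$ in distributions.

*Proof.* The claim does not involve $k$, so we may approximate $v$ using one fixed even, compactly supported kernel satisfying (K) and (H). Let $\epsilon\le1$ and $\phi=e^{-|x-x_0|}$. Write
$$[g]=g(x)-g(y),\qquad d\pi=\tfrac12\epsilon^{-2}k_\epsilon(x-y)\,dx\,dy,\qquad F(t)=\iint\phi(x)[\theta_\epsilon]^2d\pi.$$
On the support of $\pi$ we have $|[\phi]|\le C\epsilon\sqrt{\phi(x)\phi(y)}$. Testing (1) with $\phi g$, for bounded $g$, therefore gives
$$\int\phi g\,\partial_t\gamma_\epsilon+\iint\phi(x)[g][\theta_\epsilon]\,d\pi\le CF^{1/2}\Big(\int\phi g^2\Big)^{1/2}.$$
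The choice $g=\theta_\epsilon$ gives $\int_0^2F\le CM^2$. The choice $g=\partial_t\theta_\epsilon$ gives $\int\phi(\partial_t\theta_\epsilon)^2+F'\le CF$. Multiplying by $t$ and integrating,
$$\int_0^2t\int\phi(\partial_t\theta_\epsilon)^2\,dx\,dt\le CM^2.$$

Since $\partial_t\gamma_\epsilon\ge0$ where $\gamma_\epsilon\le0$, we have $w_\epsilon:=(\partial_t\gamma_\epsilon)^-=(\partial_t\theta_\epsilon)^-$. Where $w_\epsilon>0$,
$$\partial_tw_\epsilon=L_\epsilon(-\partial_t\theta_\epsilon)\le L_\epsilon w_\epsilon.$$
Elsewhere $\partial_tw_\epsilon=0\le L_\epsilon w_\epsilon$ a.e.

A weak $L^2_{\rm loc}((0,2)\times\mathbb R^n)$ limit point $w$ of $w_\epsilon$ is thus nonnegative and subcaloric, and $\theta_t\ge-w$. Since $x_0$ is arbitrary, the local $L^2$–$L^\infty$ estimate for subcaloric functions gives $w\le C_nM$ for $\frac12<t<\frac32$. The scaling $v\mapsto r^{-2}v(r^2t,rx)$ preserves $M$ and gives the claim for all $t$. ∎

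**Lemma 8.** $\sup_{t>0}\|(1-\Delta)^2Gv(t)\|_\infty\le C_nM+\sup v$.

*Proof.* Since $v(0)=0$, we have $(1-\Delta)Gv=v-G\theta$. Hence
$$(1-\Delta)^2Gv=v-\Delta v-G\theta+\Delta G\theta.$$
By (15), only the last term needs a bound. Mollify $\theta$ in space and forward in time. The result $\vartheta$ is smooth, with bounded derivatives, and satisfies
$$0\le\vartheta\le M,\qquad \Delta\vartheta\ge\vartheta_t\ge-CM/t.$$
It suffices to bound $\Delta G\vartheta$ independently of the mollification.

Fix $(t,x)$ and set
$$A(s)=\big(\Gamma_s*\vartheta(t-s)\big)(x),\qquad B(s)=\big(\Delta\Gamma_s*\vartheta(t-s)\big)(x),\qquad \sigma=\min(1,t/2).$$
Since $|B(s)|\le CM/s$,
$$\Delta G\vartheta(t,x)=\int_0^te^{-s}B(s)\,ds=\int_0^\sigma B(s)\,ds+O(M).$$
The lower bound on $\Delta\vartheta$ gives $B\ge-CM/t$ on $(0,\sigma)$, so $\int_0^\sigma B\ge-CM$.

For the upper bound, use $\Delta\Gamma_s\ge-\frac n{2s}\Gamma_s$ and $\Delta\vartheta-\vartheta_t\ge0$. They give
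$$B'(s)=\big(\Delta\Gamma_s*(\Delta\vartheta-\vartheta_t)(t-s)\big)(x)\ge-\frac n{2s}A'(s).$$
Therefore
$$\int_0^\sigma B=\sigma B(\sigma)-\int_0^\sigma sB'\le CM+\frac n2\big(A(\sigma)-A(0)\big)\le CM.\qquad∎$$

Now $G^2g(t)=\int_0^tse^{-s}\Gamma_s*g(t-s)\,ds$ and $G^2(f+v)=Gv$. By (13), uniformly on $Q_\infty$,
$$d=\Lambda\Gamma_\omega*Gv+O(\omega)=\Lambda\Phi*(1-\Delta)^2Gv+O(\omega).$$
Lemma 8, (14) and $\omega\le4\rho$ give
$$\delta\le C\rho. \tag{17}$$

To make the estimate uniform in time we must confine $\Omega_\epsilon(t)$. Fix a smooth $\beta$ with $0\le\beta\le1$, $\beta(0)=0$, and $\beta=1$ outside $B_1$.

**Lemma 9.** For $t>0$ let $E=\sup_x|z(t,x)|$. Then $d_H(\Omega_\epsilon(t),\Omega(t))\le C(\epsilon+\sqrt E)$, with $C=C(k,\ell,M)$.

*Proof.* Let $r=N(\epsilon+\sqrt E)$ with $N$ large. We omit $t$ from the notation.

Let $x_0\in\Omega$. We show that $\bar B_r(x_0)$ meets $\Omega_\epsilon$, by the usual nondegeneracy argument (compare [C]). This is clear if the ball meets $\bar\Omega_0$. Otherwise $\Delta v=\theta+\ell\ge\ell$ in $\Omega\cap B_r(x_0)$. The maximum principle for $v-\ell|x-x_0|^2/(2n)$ gives a point of $\partial B_r(x_0)$ where $v>\ell r^2/(2n)\ge E$. At that point $v_\epsilon>0$.

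Conversely, let $x_0\in\Omega_\epsilon$ and suppose that $v=0$ on $B_{2r}(x_0)$. This ball then misses $\bar\Omega_0$. Put $b=E\beta((x-x_0)/r)$. By (16), for $N$ large we have on $B_r(x_0)$
$$L_\epsilon v\le CM\,\mathbb E[|Z|^2;|Z|\ge N]\le\ell/4,\qquad |L_\epsilon b|\le CE/r^2\le\ell/4.$$
The function $y=z-b$ satisfies $y(x_0)\ge0$, and $y\le0$ outside $U=B_r(x_0)\cap\Omega_\epsilon$. Hence $\sup y=\sup_Uy$. On $U$, (3) gives $L_\epsilon v_\epsilon\ge\ell$, so
$$\ell/2\le L_\epsilon y\le\epsilon^{-2}(\sup y-y).$$
This fails along a maximising sequence in $U$. ∎

**Proof of the upper bound in Theorem 1, and of Theorem 4(1).** If $\epsilon\le1$ and $E_T\le1$, Lemma 9 shows that $v$ and $v_\epsilon$ vanish up to time $T$ outside a ball $B_{R'}$ independent of $T$ and $\epsilon$.

Choose $0\le b\in C_c^\infty(\mathbb R^n)$ with $-\Delta b=2$ on $B_{R'}$. By (9), $-L_\epsilon b\ge1$ there for small $\epsilon$. Lemma 6 and (17) then give $E_T\le C\rho\le\frac12$. Since $E_T$ is continuous in $T$ and $E_0=0$, we conclude that $E_\infty\le C\rho$. In particular, $v_\epsilon$ and $\theta_\epsilon$ vanish outside $B_{R'}$ for all time.

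Lemma 9 and $\epsilon^2\le C\rho$ give Theorem 4(1). ∎

## 5. Lower bounds and necessity

We may assume $T<\infty$.

### Proof that $E_T\ge c\omega$

Multiply (6) by $v$. By (5), $(f_\epsilon-f)v\ge0$, so
$$\iint_{Q_T}v\Lambda v\le\int z(T)v(T)-\iint_{Q_T}z\,(v_t+L_\epsilon^*v)\le CE_T.$$
Here we used $\|L_\epsilon^*v\|_1\le C\|D^2v\|_1\le C\|\Delta v\|_2\le C$. For $t\in[T/2,T]$ and $|\xi|\le1/R$ we have $|\hat v(t,\xi)|\ge c$. Plancherel's theorem and (8) give $a_\epsilon\le CE_T$.

It remains to bound $q_\epsilon$. Choose an open set $U\supset\bar\Omega_0$ with $v\ge c$ on $[T/2,T]\times U$. For small $\epsilon$ we have $v_\epsilon>0$ there, so $f_\epsilon=f=\gamma_0$.

Given a multi-index $\alpha$ of order $3$, choose $\varphi\in C_c^\infty(U)$ equal to $x^\alpha$ near $\bar\Omega_0$. Choose $\zeta\in C_c^\infty(T/2,T)$ with integral $1$. Test (6) with $\psi=(-\partial_t-\Delta)(\zeta\varphi)$ and use (7):
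$$\Big|\iint v\,q_\epsilon(\nabla)\psi\Big|\le C\big(\|z\|_{L^1(Q_T)}+a_\epsilon\big).$$
The integral on the left equals
$$\int\gamma_0\,q_\epsilon(\nabla)\varphi=\int(\gamma_0+\ell)\,q_\epsilon(\nabla)\varphi=\big(q_\epsilon(\nabla)x^\alpha\big)\int_{\Omega_0}(\gamma_0+\ell).$$
Hence
$$|q_\epsilon|\le C\big(\|z\|_{L^1(Q_T)}+a_\epsilon\big)\le CE_T. \tag{18}$$
Now apply (9). ∎

### Proof that $\sup_{\gamma_0\le1}E_T\ge c\rho$

Translate so that $\bar B_r\subset\Omega_0$. Take $\varphi\in C_c^\infty(B_{r/2})$ with $0\le\varphi\le1$ and $\varphi=1$ near $0$. Put $\Psi_s=(1-\varphi)\Gamma_s$. Both $\Psi_s$ and $\partial_s\Psi_s$ are bounded in $W^{4,1}(\mathbb R^n)$ for $0<s\le T+2$.

Outside $B_r$ we have $\Lambda(\varphi\Gamma_s)=\epsilon^{-2}k_\epsilon*(\varphi\Gamma_s)$. So by (9),
$$\|\Lambda\Gamma_s\|_{L^1(B_r^c)}\le\|\Lambda\Psi_s\|_1+\epsilon^{-2}\mathbb P(|Y|\ge r/2)\le C\omega.$$
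With (13), this gives
$$\int_0^T|\mu_s|(B_r^c)\,ds\le C\omega. \tag{19}$$

Since $f_\epsilon=f=\gamma_0$ on $B_r$, Duhamel's formula gives
$$z(T,0)=\int_0^T\big(\mu_s*f_\epsilon(T-s)\big)(0)\,ds+\int_0^T\!\!\int\Psi_s\,(f_\epsilon-f)(T-s)\,dx\,ds.$$
Insert (6) into the second term and integrate by parts. This shows that it is $O(E_T+\omega)$. By (19), the first term equals
$$\int_{B_r}\gamma_0(-x)\,J(dx)+O(\omega),\qquad J=\int_0^T\mu_s\,ds.$$
The constants are uniform over data $\gamma_0\le1$.

On $B_r$ we may choose $\gamma_0$ to be any Borel indicator function. The Hahn decomposition and (19) therefore give $\|J\|_1\le C(\sup E_T+\omega)$. By (12),
$$\big|\rho-\|J\|_1\big|\le\int_0^T(1-e^{-s})\|\mu_s\|_1\,ds+\int_T^\infty e^{-s}\|\mu_s\|_1\,ds\le C\omega.$$
Finally, $\omega\le C\sup E_T$ by the previous bound, applied to one fixed datum. This completes the proof of Theorem 1. ∎

### Proof of Theorem 3

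All limits are taken along $\epsilon_j$. Fix $t>0$ such that $v_\epsilon(t)\to v(t)$ a.e. By (4), $v_\epsilon(t)$ is bounded in $L^1\cap L^\infty$, so it also converges weakly in $L^2$. By (3), $|L_\epsilon v_\epsilon|\le2M$. Thus
$$\int\epsilon^{-2}\,\mathbb E[1-\cos(\epsilon Z\cdot\xi)]\,|\hat v_\epsilon(t,\xi)|^2d\xi=-(2\pi)^n\int v_\epsilon L_\epsilon v_\epsilon\le C.$$
Restrict to $|Z|,|\xi|\le N$, use weak lower semicontinuity, and let $N\to\infty$. This gives $\mathbb E\int(Z\cdot\xi)^2|\hat v(t,\xi)|^2d\xi<\infty$. The inner integral is a positive definite quadratic form in $Z$, so $\mathbb E|Z|^2<\infty$.

Consequently $\epsilon L_\epsilon v_\epsilon\to-\mathbb EZ\cdot\nabla v$ in distributions. The left side tends to $0$, and $v(t)$ is nonzero with compact support. Hence $\mathbb EZ=0$.

It follows that $f_\epsilon\to v_t-\mathcal Av$ weakly-$*$ in $L^\infty(Q_T)$, where $\mathcal A=\frac12\mathbb E(Z\cdot\nabla)^2$. Passing to the limit in $(f_\epsilon-\gamma_0)v_\epsilon=0$ gives $\mathcal Av=\Delta v$ a.e. on $\{v>0\}$. Both sides vanish a.e. on $\{v=0\}$. Taking Fourier transforms yields $\mathcal A=\Delta$, which is (H). ∎

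## 6. Temperature and enthalpy

Let $h=\sqrt\rho$, and take $\epsilon$ so small that $h\le\min(1,t_0/4)$. Fix $0\le\zeta\in C_c^\infty(1,2)$ with integral $1$, and put $\zeta_h=h^{-1}\zeta(\cdot/h)$. For $t\ge t_0$ define
$$\Theta_\epsilon(t)=\int\zeta_h(s)P_s*\theta_\epsilon(t-s)\,ds,\qquad \Theta(t)=\int\zeta_h(s)\Gamma_s*\theta(t-s)\,ds.$$
By (12), replacing $P_s$ with $\Gamma_s$ changes $\Theta_\epsilon$ by at most $C\omega/h$. Since $\theta_\epsilon-\theta=z_t$, integration by parts bounds the remaining difference by $E_\infty\int\|\partial_s(\zeta_h\Gamma_s)\|_1ds\le C\rho/h$. Together with (4) and (15), this gives
$$\theta_\epsilon\le\Theta_\epsilon,\qquad \theta\le\Theta,\qquad |\Theta_\epsilon-\Theta|\le Ch. \tag{20}$$

### Proof of Theorem 4(2)

By continuity of $\theta$, $\Theta\to\theta$ uniformly on $[t_0,T]\times\mathbb R^n$. So (20) gives $\theta_\epsilon\le\theta+o(1)$ uniformly.

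Fix $a>0$. Where $\theta<a$ we trivially have $\theta_\epsilon\ge\theta-a$. The compact set $\{\theta\ge a,\ t_0\le t\le T\}$ lies in $\{v>0\}$. Hence there is $r>0$ such that, for small $\epsilon$ and each point $(t,x_0)$ of this set, $v_\epsilon>0$ on $[t-r^2,t]\times B_r(x_0)$. In that cylinder $\partial_t\theta_\epsilon=L_\epsilon\theta_\epsilon$.

For $s\le r^2$, apply (MP) on $0\le\tau\le s$ to
$$P_\tau*\theta_\epsilon(t-s)-\theta_\epsilon(t-s+\tau)-M\beta\Big(\frac{x-x_0}r\Big)-\frac{CM\tau}{r^2}.$$
Averaging in $s$ gives $\Theta_\epsilon-\theta_\epsilon\le CMh/r^2$ at $(t,x_0)$. Thus $\theta_\epsilon\ge\theta-a-o(1)$ uniformly, and $a$ is arbitrary. ∎

### Proof of Theorem 4(3)

*Step 1: the temperature.* The masses $m(t)=\int\theta(t)$ and $m_\epsilon(t)=\int\theta_\epsilon(t)$ are nonincreasing. By Lemma 7 and the bounded support, $m$ is Lipschitz on $[t_0/2,\infty)$. For $t\ge t_0$, (20) gives
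$$\|(\theta_\epsilon-\theta)^+(t)\|_1\le Ch|B_{R'}|+m(t-2h)-m(t)\le Ch.$$
Also
$$m_\epsilon(t)\ge\frac1h\int_t^{t+h}m_\epsilon\ge\frac1h\int_t^{t+h}m-\frac{CE_\infty}h\ge m(t)-Ch.$$
Hence $\|\theta_\epsilon(t)-\theta(t)\|_1\le Ch$.

*Step 2: the boundary layer.* Following [C], we show that for small $r$ and all $t\ge t_0$,
$$|\{0<v(t)\le r^2\}|\le Cr. \tag{21}$$
By (15) and Lemma 7, $\Delta\theta(t)\ge-C$. Mollifying and multiplying by $\theta(t)$ gives $\|\nabla\theta(t)\|_2\le C$.

Choose $0\le\varphi\le1$ vanishing near $\bar\Omega_0$, with $1-\varphi\in C_c^\infty(\Omega(t_0))$. The function $w=\partial_iv(t)$ is continuous, bounded in $H^1$, and zero outside $\Omega(t)$. It satisfies $\Delta w=\partial_i\theta$ in $\Omega(t)\setminus\bar\Omega_0$.

Let $\mathcal T_r$ be truncation to $[-r,r]$. For $0<\sigma<r$, the function $\varphi(\mathcal T_rw-\mathcal T_\sigma w)$ has compact support in $\Omega(t)\setminus\bar\Omega_0$. Test with it, let $\sigma\to0$, and sum over $i$:
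$$\int_{\{|\nabla v|<r\}}\varphi|D^2v|^2\le Cr.$$
For small $r$, on the set in (21) we have $\varphi=1$, $\Delta v\ge\ell$, and $|\nabla v|<Cr$ by (16). This proves (21).

*Step 3: the enthalpy.* We have $\gamma=\theta-\ell\mathbf 1_{\{v=0\}}$ and $\gamma_\epsilon\ge\theta_\epsilon-\ell\mathbf 1_{\{v_\epsilon=0\}}$. Hence
$$(\gamma-\gamma_\epsilon)^+\le|\theta-\theta_\epsilon|+\ell\mathbf 1_{\{0<v\le E_\infty\}}.$$
Moreover $\int(\gamma-\gamma_\epsilon)\,dx=\int(\Delta v-L_\epsilon v_\epsilon)\,dx=0$. Steps 1 and 2 give $\|\gamma_\epsilon(t)-\gamma(t)\|_1\le C\sqrt\rho$.

*Step 4: sharpness.* Suppose $\rho\le C\epsilon^2$ and fix $t>0$. The function
$$u=\epsilon^{-2}k_\epsilon*v_\epsilon=\gamma_\epsilon-\gamma_0+\epsilon^{-2}v_\epsilon$$
is continuous in $x$ and tends to $0$ at infinity. For small $\epsilon$ it exceeds $\ell$ on $\bar\Omega_0$. Where $u<\ell$, we have $v_\epsilon=0$ and $\gamma_\epsilon=u-\ell$.

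Every line parallel to the first axis that meets $\Omega_0$ therefore contains a point $x_0$ with $u(x_0)=\ell/2$. There $v\le C\epsilon^2$, so (16) and Theorem 1 give $v_\epsilon(x_0-\epsilon y)\le C\epsilon^2(1+|y|^2)$. By continuity of translations in $L^1((1+|y|^2)dy)$,
$$|u(x_0+\epsilon y')-u(x_0)|\le C\int|k(y+y')-k(y)|(1+|y|^2)\,dy\le\ell/4\qquad(|y'|\le c).$$
By Fubini's theorem, $\{-3\ell/4\le\gamma_\epsilon(t)\le-\ell/4\}$ has measure at least $c\epsilon$. Since $\gamma(t)\notin(-\ell,0)$ a.e., the lower bound follows. ∎

### Proof of Theorem 4(4)

By [CLZ, Proposition 2.4],
$$\|\gamma_\epsilon(t,\cdot+y)-\gamma_\epsilon(t)\|_1\le\|\gamma_0(\cdot+y)-\gamma_0\|_1.$$
Passing to the limit shows that $g=(1-\Delta)v(t)$ is bounded in $BV$, uniformly in $t$. Thus $\|D^j\Gamma_s*g\|_1\le Cs^{-(j-1)/2}$ for $j\ge1$. Rescaling (9) gives
$$\|\Lambda\phi\|_1\le C\omega(\epsilon/\sqrt s)\sum_{j=2}^4s^{j/2-1}\|D^j\phi\|_1.$$
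Since $v(t)=\int_0^\infty e^{-s}\Gamma_s*g\,ds$ and $\omega(\epsilon)\le C\min(1,\epsilon)$,
$$\|\Lambda v(t)\|_1\le C\int_0^\infty e^{-s}s^{-1/2}\min(1,\epsilon/\sqrt s)\,ds\le C\epsilon\log(1/\epsilon).$$

Let $F=f_\epsilon-f$. By (5), $zF\le0$. So $\sigma=\operatorname{sign}(z-F)$ satisfies $\sigma z=|z|$, $\sigma F=-|F|$ and $\int\sigma L_\epsilon z\,dx\le0$. Multiplying (6) by $\sigma$ and integrating gives
$$\|F\|_{L^1(Q_T)}\le\|\Lambda v\|_{L^1(Q_T)}.$$
By (11) and the trivial bound $2\epsilon^{-2}$, we have $\|L_\epsilon P_s\|_1\le C/(s+\epsilon^2)$. The upper bound now follows from
$$(\gamma_\epsilon-\gamma)(t)=\Lambda v(t)+L_\epsilon z(t)=\Lambda v(t)+\int_0^tL_\epsilon P_s*(F+\Lambda v)(t-s)\,ds.$$

If $p_3\not\equiv0$, then $|q_\epsilon|\asymp\epsilon$ and $a_\epsilon=o(\epsilon)$. So (18) gives
$$c\epsilon\le\|z\|_{L^1(Q_T)}\le T\|\gamma_\epsilon-\gamma\|_{L^1(Q_T)}.\qquad∎$$

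## References

- [B] C. Baiocchi, *Estimations d'erreur dans $L^\infty$ pour les inéquations à obstacle*, Lecture Notes in Math. 606, Springer, 1977.
- [BCQ] C. Brändle, E. Chasseigne, F. Quirós, *Phase transitions with midrange interactions: a nonlocal Stefan model*, SIAM J. Math. Anal. 44 (2012); preprint arXiv:1109.5510.
- [C] L. Caffarelli, *A remark on the Hausdorff measure of a free boundary, and the convergence of coincidence sets*, Boll. Un. Mat. Ital. A 18 (1981).
- [CE] L. Caffarelli, L. C. Evans, *Continuity of the temperature in the two-phase Stefan problem*, Arch. Rational Mech. Anal. 81 (1983).
- [CF] L. Caffarelli, A. Friedman, *Continuity of the temperature in the Stefan problem*, Indiana Univ. Math. J. 28 (1979).
- [CLZ] X. Chen, F. Li, M. Zhou, *Nonlocal to local convergence of Stefan problems under optimal convergence condition*, arXiv preprint, 2023.
- [dTEJ] F. del Teso, J. Endal, E. R. Jakobsen, *Uniqueness and properties of distributional solutions of nonlocal equations of porous medium type*, Adv. Math. 305 (2017); arXiv:1507.04659.
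- [F] A. Friedman, *Variational Principles and Free-Boundary Problems*, Wiley, 1982.
- [FRS] A. Figalli, X. Ros-Oton, J. Serra, *The singular set in the Stefan problem*, J. Amer. Math. Soc. 37 (2024).
- [H] P. Hall, *Rates of Convergence in the Central Limit Theorem*, Pitman, 1982.
- [L] D. Lamberton, *On the binomial approximation of the American put*, arXiv:1802.05614.
- [N] J. Nitsche, *$L^\infty$-convergence of finite element approximations*, Lecture Notes in Math. 606, Springer, 1977.
- [S] A. J. Stam, *Some inequalities satisfied by the quantities of information of Fisher and Shannon*, Information and Control 2 (1959).
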